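\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Stationary State of a Lattice Condensate Heated by Atomic Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that $l$-body losses drive the phases of a highly filled
Bose-Hubbard lattice to the Gibbs distribution of the classical XY model
with coupling $\kappa=2(2l-1)\Omega/l$, where $\Omega$ is the ratio of
tunneling to interaction. The proof starts from the many-body master
equation, assumes neither small depletion nor thermalization, and is uniform
in the lattice size and for arbitrarily slow losses. The stationary depletion
of a double well is $[1-I_1(\kappa)/I_0(\kappa)]/2$. Below a critical
$\Omega$, losses deplete a 3D condensate completely.
\end{abstract}
\maketitle

{\bf Heating beyond small depletion.---} A trapped Bose-Einstein condensate
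is never a closed system. Atoms leave it one, two or three at a time, at
random moments and from random places. This shot noise disturbs the density,
and interactions turn density noise into phase noise. Dziarmaga and Sacha
\cite{DS} predicted that the depleted fraction $d$ therefore settles at a
nonzero value. For continuous gases they estimated this value from below. For
a Hubbard double well they found the value itself: $d=1/(8\Omega)$ for 1-body
and $d=3/(40\Omega)$ for 3-body losses.

The theory has since been developed much further. Under $l$-body losses the
phonons of a uniform gas approach a temperature equal to the chemical
potential times
\begin{equation}
y=\frac{l}{2l-1}~, \label{y}
\end{equation}
see Refs.~\cite{Grisins,BSH}. The same $y$ is the asymptotic Fano factor of
the atom number in an isolated well \cite{Whitlock}. Experiments with 3-body
losses support both predictions \cite{Whitlock,Schemmer}. Bogoliubov theory
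with losses has also been worked out at all momenta \cite{BD}, and for double
wells and lattices \cite{Liu}.

These predictions are linear in the fluctuations. They do not apply when the
depletion is large. They also leave out collisions between quasiparticles,
although for slow losses there is ample time for such collisions. Treatments
that go further assume that the gas stays in a Gibbs \cite{Dogra} or
generalized Gibbs \cite{BDD} state between loss events.

Here we find the stationary state without any of these assumptions. We
consider the Hubbard model of Ref.~\cite{DS}, extended to a lattice of any
size and dimension, with many atoms per site. The stationary depletion turns
out to be a nonlinear function of $\Omega$, of which the formulas of
Ref.~\cite{DS} are the leading term. In 3D it undergoes a phase transition.


{\bf Master equation.---} The lattice is a periodic $D$-dimensional cube with
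$M=L^D$ sites, each with $z$ neighbors. The double well is $D=1$, $L=2$, with
a single bond. We set $\hbar$ and the on-site repulsion to one:
\begin{gather}
\hat H=-\Omega\sum_{\langle jj'\rangle}
(\hat a_j^\dagger\hat a_{j'}+{\rm h.c.})
+\frac12\sum_j\hat n_j(\hat n_j-1)~,\\
\frac{d\hat\rho}{dt}=-i[\hat H,\hat\rho]
+\gamma\sum_j{\cal D}[\hat a_j^l]\hat\rho~. \label{master}
\end{gather}
Here $\Omega,\gamma>0$ and
${\cal D}[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$.
The initial state is translation invariant and commutes with the atom number
$\hat N$. Both properties are preserved in time.

A reference filling $n(t)$ is defined by $dn/dt=-\Gamma n$ with
$\Gamma=l\gamma n^{l-1}$ and $n(0)=n_0$. We use
\begin{equation}
\tau=\ln(n_0/n)~,\qquad \eta=n^{-1/2}
\end{equation}
as the time variable and the small parameter. Density fluctuations are
described by $x_j=\hat n_j/n$ and $p_j=\eta(\hat n_j-n)$, so that
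$x_j=1+\eta p_j$. Let
\begin{equation}
h=\frac12\sum_jp_j^2+\frac{K}{n}~,\quad
K=\Omega\sum_{\langle jj'\rangle}
(\hat a_j-\hat a_{j'})^\dagger(\hat a_j-\hat a_{j'})~.
\end{equation}
The operator $nh$ differs from $\hat H$ by a function of $\hat N$. Hence
\begin{equation}
\frac{d\hat\rho}{d\tau}=-\frac{in}{\Gamma}[h,\hat\rho]
+\frac nl\sum_j{\cal D}[J_j]\hat\rho~,\quad J_j=\eta^l\hat a_j^l~.
\label{mastertau}
\end{equation}
The rescaled energy and entropy per site are
\begin{equation}
e=\frac{\langle h\rangle}{M}~,\qquad
s=-\frac{{\rm Tr}\,\hat\rho\ln\hat\rho}{M}+\ln\eta~.
\end{equation}


{\bf Phase representation.---} We extend the Hilbert space of each site to
all integer occupations. Then $\hat n_j=-i\partial_j$, where
$\partial_j=\partial/\partial\theta_j$, and
$\hat a_j=e^{-i\theta_j}\sqrt{\max(\hat n_j,0)}$. The negative occupations
are never populated, so this is not an approximation. The angles commute and
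have a joint probability distribution $\nu$. We write $\nu(F)$ for the average
of a function $F(\theta)$. At large $n$ the operator $K/n$ is close to
\begin{equation}
V(\theta)=2\Omega\sum_{\langle jj'\rangle}[1-\cos(\theta_j-\theta_{j'})]~.
\end{equation}

A formal expansion of Eq.~(\ref{mastertau}) in $\eta$ suggests the answer. It
gives the Langevin equations
\begin{align}
d\theta_j&=\frac{p_j}{\Gamma\eta}\,d\tau~,\nonumber\\
dp_j&=-\frac{\partial_jV}{\Gamma\eta}\,d\tau
-\Big(l-\frac12\Big)p_j\,d\tau+\sqrt l\,d\xi_j~, \label{Langevin}
\end{align}
with independent Wiener processes $\xi_j$. The weight
$\exp[-(\sum_jp_j^2/2+V)/y]$ is stationary for any time dependence of
$\Gamma\eta$. Its phase part is the XY model at coupling
\begin{equation}
\kappa=\frac{2\Omega}{y}=\frac{2(2l-1)\Omega}{l}~. \label{kappa}
\end{equation}

This argument is only a guide, and we will not use it. The phases oscillate
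about $1/(\Gamma\eta)$ times per unit of $\tau$, which can be arbitrarily far
beyond the Ehrenfest time. Classical limits of master equations at such times
are known when the noise is strong enough \cite{HRR}, but ours can be
arbitrarily weak. We work instead with the quantum entropy, which the
Hamiltonian does not change. The strategy is borrowed from the entropy method
for classical particle systems \cite{entropy}.


{\bf A stationary state.---} For a real trigonometric polynomial $F$ of the
phases define
\begin{equation}
\Delta_F(\nu)=\nu\left(\partial_0F-F\,\partial_0V/y\right)~,
\end{equation}
where $0$ labels one of the sites. A translation invariant $\nu$ is a Gibbs
state of the XY model if and only if all $\Delta_F$ vanish. Indeed, let $V_Z$
collect the bonds that touch a finite set of sites $Z$. Approximating
$F=f e^{V_Z/y}$ by polynomials, we see that the conditions say that the
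measure $e^{V_Z/y}\nu$ is uniform in the phases of $Z$.

Fix a constant $A$. We allow three classes of initial states:

(a) $e\le A$ and $s\ge-A$;

(b) $e\le A\eta$ and $M\ge\ln n_0$;

(c) $e\le A\eta$ and $\hat N=Mn_0$, with $M$ fixed.

\noindent We will see that (a) contains thermal states at any temperature
proportional to $n_0$. Classes (b) and (c) contain ground states of large and
small lattices.

{\it Theorem. Fix $l$, $\Omega$, $D$, $A$ and an upper bound on $\Gamma(0)$.
There is a filling $n_*$ with the following property. Stop the evolution at
any $\tau_f$ at which $n\ge n_*$, and let $\eta_f=\eta(\tau_f)$. Cut
$[0,\tau_f]$ into windows $I$ of length $\delta$, where
$\eta_f\le\delta\le1$, dropping an incomplete last window. Let $\nu_I$ be the
phase distribution averaged over $\tau\in I$. Then for every $F$
\begin{equation}
\delta\sum_I\Delta_F(\nu_I)^2\le C_F~. \label{main}
\end{equation}
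If $\hat\rho(0)\propto e^{-h/y}$, the right hand side can be replaced by
$C_F(\eta_f+\eta_f^2/\delta^2)$. The constant $C_F$ does not depend on $n_0$,
$\gamma$, $\tau_f$, $\delta$ or, in classes (a) and (b), on $M$.}

Thus $|\Delta_F|$ can exceed a given tolerance only during a bounded total
range of $\tau$, while $\tau_f$ can be as large as $\ln(n_0/n_*)$. A gas
prepared at the temperature $yn_0$ is stationary from the start: at fixed
$\delta$, every window has $\Delta_F=O(\eta_f^{1/2})$. No lower bound on the
loss rate is needed.


{\bf Error terms.---} Below, $C$, $c>0$ and $O(\cdot)$ are uniform in the
same sense as $C_F$, and $\eta$ is small. We may assume that $\hat\rho$ is
supported and invertible on a space $\hat N\le N_{\max}$. This is achieved by
truncating $\hat\rho(0)$ and adding a small multiple of the identity. No
constant depends on these changes, and they are removed by continuity.

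Errors will be measured with
\begin{equation}
Y(p)=(1+\eta|p|)^{l-1}~,\quad
W=\left\langle(1+p_0^2)\,Y(p_0)\right\rangle~.
\end{equation}
Our operators are sums of terms $e^{ik\cdot\theta}f(\hat n)$ with bounded
$\sum_j|k_j|$, each involving a bounded number of sites. Let $\bar p$ be the
largest $|p_j|$ on these sites. The factor $e^{ik\cdot\theta}$ shifts the
$p_j$ by only $O(\eta)$. By the Cauchy-Schwarz inequality and translation
invariance, the average of such a term is $O(W)$ if
$|f|\le(1+\bar p^2)Y(\bar p)$. It is $O(1+e)$ if $|f|\le1+\bar p^2$.

On a site with $m$ atoms, $J^\dagger J$ equals
$w(m)=m(m-1)\cdots(m-l+1)/n^l$. For bounded $k$ and $m,m+k\ge0$,
\begin{align}
w&=x^l+O(\eta^2Y)~,\label{w1}\\
w(m+k)-w(m)&=kl\eta^2x^{l-1}+O(\eta^4Y)~,\label{w2}\\
\sqrt{w(m+k)}-\sqrt{w(m)}&=O\big(\eta^2(1+|p|)Y\big)~.\label{w3}
\end{align}
For $x\ge1/2$, Eq.~(\ref{w3}) follows from Eq.~(\ref{w2}) because $w\ge c$.
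For $x<1/2$ we use $|\sqrt u-\sqrt v|\le\sqrt{|u-v|}$ and $\eta|p|\ge1/2$.
Equation (\ref{w1}) implies that $w-1$ and $\sqrt w-1$ are
$O(\eta(1+|p|)Y)$.

Similarly, for $j\ne j'$,
\begin{equation}
\hat a_j^\dagger\hat a_{j'}/n=e^{i(\theta_j-\theta_{j'})}
\left[1+O\big(\eta(1+\bar p)\big)\right]~. \label{hop}
\end{equation}
The same two cases show that a bounded shift of the occupations changes the
square bracket by $O(\eta^2(1+\bar p))$. When $e$ is bounded,
Eq.~(\ref{hop}) gives
\begin{gather}
\langle K\rangle/(nM)=\nu(V)/M+O(\eta)~,\label{KV}\\
d=1-\nu(|\sigma|^2)+O(\eta)~,\quad
\sigma=\frac1M\sum_je^{i\theta_j}~.\label{d}
\end{gather}
Here $1-d$ is the fraction of atoms in the uniform mode.


{\bf Energy balance.---} The Hamiltonian term in Eq.~(\ref{mastertau})
conserves $e$. Losses change a function $f(m)$ at the rate
$(n/l)w(m)[f(m-l)-f(m)]$. There is also an explicit time dependence,
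$\partial_\tau x=x$ and $\partial_\tau p=1/\eta+p/2$. Therefore
\begin{align}
\frac{d}{d\tau}\Big\langle\frac{p^2}{2}\Big\rangle&=
\Big\langle-\frac{(w-1)p}{\eta}+\frac{lw}{2}+\frac{p^2}{2}\Big\rangle~,
\nonumber\\
\frac{d}{d\tau}\frac{\langle\hat a_j^\dagger\hat a_{j'}\rangle}{n}&=
\frac{\langle\hat a_j^\dagger(2-w'_j-w'_{j'})\hat a_{j'}\rangle}{2n}~,
\nonumber
\end{align}
and $d\langle x\rangle/d\tau=\langle x-w\rangle$. Here $w'$ is $w$ with $l$
replaced by $l-1$. The last two rates are $O(\eta W)$. With
$q(x)=\frac12+x+\dots+x^{l-1}$, Eq.~(\ref{w1}) gives
\begin{equation}
\frac{de}{d\tau}=\frac l2-\langle p^2q(x)\rangle+O(\eta W)~. \label{energy}
\end{equation}

For $x\ge0$ we have $q\ge2^{-l}Y$, so $W\le C(1+\langle p^2q\rangle)$. Also
$e\le CW$. For small $\eta$ the error in Eq.~(\ref{energy}) can thus be
absorbed:
\begin{equation}
\frac{de}{d\tau}\le\frac l2+C\eta-\frac12\langle p^2q\rangle
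\le C-cW~. \label{apriori}
\end{equation}
It follows that $e\le C$ at all times, and that $\int W d\tau\le C$ over any
interval of length at most one. As $\eta$ grows exponentially with $\tau$,
\begin{equation}
\int_0^{\tau_f}\eta W\,d\tau\le C\eta_f~. \label{intW}
\end{equation}


{\bf Entropy production.---} Let $r_\beta$ be the eigenvalues of $\hat\rho$,
and let $J=J_0$. In the eigenbasis of $\hat\rho$ (cf.\ Ref.~\cite{Spohn}),
\begin{equation}
\frac{ds}{d\tau}=\frac12+\frac nl\,\Sigma~,\quad
\Sigma=\sum_{\beta\beta'}|J_{\beta'\beta}|^2\,
r_\beta\ln\frac{r_\beta}{r_{\beta'}}~.
\end{equation}
We use the inequality familiar from the proof of Pinsker's bound,
\begin{equation}
r\ln\frac{r}{r'}\ge r-r'+\frac32\,\frac{(r-r')^2}{r+2r'}~.
\end{equation}
It holds because $(2u+4)(u\ln u-u+1)-3(u-1)^2$ is convex and has a double
zero at $u=1$. Next we note that
$J_{\beta'\beta}(r_\beta-r_{\beta'})=[J,\hat\rho]_{\beta'\beta}$. We apply
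$|Z|^2/v\ge2\,{\rm Re}\,G^*Z-v|G|^2$ to each matrix element, with
$v=r_\beta+2r_{\beta'}$. For any operator $G$ this yields
\begin{equation}
\Sigma\ge\langle[J^\dagger,J]\rangle
+3\,{\rm Re}\langle[G^\dagger,J]\rangle
-\frac32\langle G^\dagger G+2GG^\dagger\rangle~. \label{variational}
\end{equation}
The right hand side contains only expectation values.

We take $G=-(l\eta/3)e^{-il\theta_0}\phi$ with a Hermitian
\begin{equation}
\phi=\alpha\,\chi(p_0)+\frac12\sum_j\{B_j(\theta),p_j\}~. \label{phi}
\end{equation}
The $B_j$ are real trigonometric polynomials of bounded degree, and
$\chi(p)=p\,g$, where $g=\min(1,x)^{l-1}$ for $x\ge0$ and is continued as a
constant to $x<0$. The function $\chi$ obeys $|\chi|\le|p|$ and
$|\chi'-1|\le C\min(1,\eta|p|)$. Let $\lambda$ be $|\alpha|$ plus the sum of
the moduli of all Fourier coefficients of the $B_j$.

Denote the shift $\hat n_0\to\hat n_0+l$ by a superscript $+$. Since
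$J=e^{-il\theta_0}\sqrt w$, we get
\begin{gather}
[J^\dagger,J]=w-w^+~,\nonumber\\
G^\dagger G=(l\eta/3)^2\phi^2~,\quad
GG^\dagger=(l\eta/3)^2(\phi^+)^2~,\nonumber\\
3\,{\rm Re}\langle[G^\dagger,J]\rangle=l\eta\,{\rm Re}
\big\langle\sqrt{w^+}(\phi^+-\phi)+(\sqrt{w^+}-\sqrt w)\phi\big\rangle~.
\nonumber
\end{gather}
The difference $\phi^+-\phi$ has norm $O(\lambda\eta)$ and equals
$l\eta[\alpha+B_0+O(\alpha\eta(1+|p_0|))]$. We insert these expressions in
Eq.~(\ref{variational}) and use Eqs.~(\ref{w1})--(\ref{w3}). The result is
\begin{align}
\frac{ds}{d\tau}\ge{}&\frac12-l+l\big(\alpha+\langle B_0\rangle\big)
-\frac l2\langle\phi^2\rangle\nonumber\\
&-C\left[(1+\lambda)\eta W+\lambda\eta\langle\phi^2\rangle^{1/2}
+\lambda^2\eta^2\right]~. \label{entropy}
\end{align}
This bound holds at each time separately, so $\phi$ can be chosen anew at
each time.


{\bf An H-theorem.---} Consider the free energy $\Phi=e/y-s$. For a given $F$
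define
\begin{equation}
\psi=\frac12\sum_j\{\partial_jF,p_j\}~,\quad
{\cal S}=\langle\partial_0F\rangle-\frac{{\rm Re}\langle p_0\psi\rangle}{y}~.
\end{equation}
Both $\langle\psi^2\rangle$ and ${\cal S}$ are bounded, because $e$ is. Take
$\phi=\chi(p_0)/y+b\psi$ with $|b|\le1$, and combine
Eqs.~(\ref{energy}) and (\ref{entropy}). The constant terms cancel because
$l/(2y)=l-\frac12$; this is what selects the temperature (\ref{y}). We are
left with
\begin{align}
\frac{d\Phi}{d\tau}\le{}&
-\frac1y\Big\langle p_0^2\Big[q-\Big(l-\frac12\Big)g^2\Big]\Big\rangle
-lb\,{\cal S}\nonumber\\
&-\frac{lb}{y}{\rm Re}\langle p_0(1-g)\psi\rangle
+\frac{lb^2}{2}\langle\psi^2\rangle+C\eta W~.\nonumber
\end{align}
For $x\ge1$ the square bracket is nonnegative and $g=1$. For $0\le x<1$ we
have $q\ge\frac12+(l-1)g^2$. In both cases the bracket is at least
$(1-g)^2/2$. By the Cauchy-Schwarz inequality the first term then absorbs the
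third, at a cost $Cb^2$. Choosing $b$ to be a small constant times
${\cal S}$, we obtain
\begin{equation}
\frac{d\Phi}{d\tau}\le-c\,{\cal S}^2+C\eta W~. \label{H}
\end{equation}

The free energy is bounded below. Indeed, $K\ge0$, and the Gibbs variational
principle for $\sum_jp_j^2/2$ gives, for any state and any $\vartheta>0$,
\begin{equation}
e/\vartheta-s\ge-\ln\big(\sqrt{2\pi\vartheta}+\eta\big)~. \label{lower}
\end{equation}


{\bf Virial identity.---} The Hamiltonian transfers this information from the
densities to the phases. Let ${\cal A}=\frac12\{p_0,F\}$. From
$[p_j,F]=-i\eta\,\partial_jF$ we have exactly
\begin{equation}
i\Big[\frac12\sum_jp_j^2,{\cal A}\Big]=\frac\eta2\{p_0,\psi\}~.
\end{equation}
By Eq.~(\ref{hop}) and the remark after it,
$i[K/n,p_0]=-\eta\,\partial_0V+O(\eta^2(1+\bar p))$ and
$[K/n,F]=O(\eta^2(1+\bar p))$. Hence
\begin{equation}
\langle i[h,{\cal A}]\rangle=\eta\left[{\rm Re}\langle p_0\psi\rangle
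-\langle F\partial_0V\rangle\right]+O(\eta^2)~.
\end{equation}

The remaining part of $d\langle{\cal A}\rangle/d\tau$ is $O(W)$. To see this,
write ${\cal A}$ as a sum of terms $e^{ik\cdot\theta}f$ with
$f=p_0+\eta k_0/2$, and put $\tilde w_j=w(\hat n_j+k_j)$. Losses on site $j$
change $f$ at the rate
\begin{equation}
-\frac{\delta_{j0}}{\eta}\sqrt{w_j\tilde w_j}
-\frac{n}{2l}\big(\sqrt{\tilde w_j}-\sqrt{w_j}\big)^2f~.
\end{equation}
The explicit time dependence adds $1/\eta+f/2$. The terms $1/\eta$ cancel up
to $O((1+\bar p)Y)$. The second term above is of the same order, because
$(\sqrt{\tilde w}-\sqrt w)^2\le|\tilde w-w|\le C\eta^2Y$. As $\Gamma$ is
bounded, Eq.~(\ref{mastertau}) gives
\begin{equation}
{\rm Re}\langle p_0\psi\rangle-\langle F\partial_0V\rangle=
\Gamma\eta\frac{d\langle{\cal A}\rangle}{d\tau}+O(\eta W)~. \label{virial}
\end{equation}

It follows that
$\Delta_F={\cal S}+(\Gamma\eta/y)\,d\langle{\cal A}\rangle/d\tau+O(\eta W)$.
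We integrate over a window. Since $\langle{\cal A}\rangle$ is bounded and
$d(\Gamma\eta)/d\tau=O(\eta)$, integration by parts gives
\begin{equation}
\delta\,|\Delta_F(\nu_I)|\le\int_I|{\cal S}|\,d\tau+C\max_I\eta~.
\end{equation}
We square this and sum over the windows that follow a time $\tau_1$. With
Eqs.~(\ref{intW}) and (\ref{H}),
\begin{equation}
\delta\sum_I\Delta_F(\nu_I)^2\le
C\Big[\Phi(\tau_1)-\Phi(\tau_f)+C\eta_f+\frac{\eta_f^2}{\delta^2}\Big]~.
\label{sum}
\end{equation}
For class (a), $\tau_1=0$ and Eq.~(\ref{lower}) prove Eq.~(\ref{main}).


{\bf Thermal initial states.---} The state $\hat\rho\propto e^{-h/\vartheta}$
is a grand canonical state of $\hat H$ at temperature $\vartheta n$. It
minimizes $e/\vartheta-s$. We compare the minimum with its classical value
\begin{equation}
\Phi^{\rm cl}_\vartheta=-\ln\sqrt{2\pi\vartheta}
-\frac1M\ln\int e^{-V/\vartheta}\prod_j\frac{d\theta_j}{2\pi}~,
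\end{equation}
which is bounded uniformly in $M$ and does not depend on $n$.

For an upper bound take the one-site wave packets
$|m,\varphi\rangle=\sum_kc_ke^{-i(m+k)\varphi}|m+k\rangle$. The profile $c_k$
is smooth, even, normalized and supported on $|k|\le n^{1/4}$. These packets
resolve the identity with the measure $\sum_m\int d\varphi/2\pi$. Mix their
products with the weight $\exp[-(\sum_jp_j^2/2+V)/\vartheta]$, restricted to
$m_j\ge n/2$. The width of the packets changes $\langle p^2\rangle$ and
$\langle\cos(\theta_j-\theta_{j'})\rangle$ by $O(\eta)$. By the Berezin-Lieb
inequality \cite{BL}, the entropy of the mixture is at least that of its
weight. With Eq.~(\ref{KV}), the minimum is at most
$\Phi^{\rm cl}_\vartheta+C\eta$. Comparing this with Eq.~(\ref{lower}) at
$2\vartheta$ shows that the thermal state has $e\le C$ and $s\ge-C$. It
belongs to class (a).

Conversely, in any state with bounded $e$ we can replace $K/n$ by $V$,
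according to Eq.~(\ref{KV}). The Gibbs variational principle and the
Golden-Thompson inequality then give $\Phi\ge\Phi^{\rm cl}_y-C\eta$. For a
thermal initial state with $\vartheta=y$ we conclude that
$\Phi(0)-\Phi(\tau_f)\le C\eta_f$. Equation (\ref{sum}) now proves the
sharper bound in the theorem.


{\bf Heating of a ground state.---} The ground state of $h$ is the ground
state of $\hat H$ at chemical potential $n-\frac12-z\Omega$. It can be chosen
with definite $\hat N$, and is then translation invariant by the
Perron-Frobenius theorem. A product of the Gaussians $\exp[-\eta(m-n)^2/4]$
has $\langle p^2\rangle=O(\eta)$ and $\langle K\rangle/M=O(\sqrt n)$, so the
ground state has $e=O(\eta)$. At fixed $M$ the same holds for the trial state
restricted to $\hat N=Mn$. Ground states thus belong to class (b) or (c).

A pure state has $s=\ln\eta$, so $\Phi(0)$ is not bounded. We will show that
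the losses supply the missing entropy,
\begin{equation}
s(1)\ge-C~. \label{goal}
\end{equation}
Equation (\ref{sum}) with $\tau_1=1$ then completes the proof, since
$\Delta_F$ is bounded in the earlier windows. For $\tau\le1$, $\eta$ changes
by less than a factor of two, and Eq.~(\ref{apriori}) gives
\begin{equation}
e\le T+C\eta~,\quad T=\frac{l\tau}{2}~,\quad
\int_0^\tau W\,d\tau'\le C(\tau+\eta)~. \label{early}
\end{equation}
We need $ds/d\tau\gtrsim1/\tau$ with the sharp coefficient $1$. This requires
knowing that only about half of the energy is in the density fluctuations.

Let $\Pi$ be the matrix that averages over a cube of side $R\le L$, and let
$Q=\Pi\Pi^T$. Then $Q$ is translation invariant, has nonnegative entries with
unit row sums, and obeys $0\le Q\le1$ and $Q_{00}=R^{-D}$. Define
\begin{equation}
X_j=\sum_{j'}Q_{jj'}\sin(\theta_j-\theta_{j'})~.
\end{equation}
The matrix $\partial X=(\partial_{j'}X_j)$ is symmetric, with the quadratic
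form $\frac12\sum Q_{jj'}\cos(\theta_j-\theta_{j'})(u_j-u_{j'})^2$. Hence
$-1\le\partial X\le1$, and $B=(1+\partial X)/2$ obeys $B^2\le B$.

The field $X$ also satisfies, for all phases,
\begin{equation}
\sum_jX_j\,\partial_jV\le2V~. \label{XV}
\end{equation}
To prove it, fix a lattice direction $\epsilon$ and put
$v_j=\theta_{j+\epsilon}-\theta_j$. Then
$X_{j+\epsilon}-X_j=\sum_{j'}Q_{jj'}Z_{jj'}$, where
$Z_{jj'}=\sin(\theta_{j+\epsilon}-\theta_{j'+\epsilon})
-\sin(\theta_j-\theta_{j'})$. The matrix $Z$ is antisymmetric, and
$|Z_{jj'}|\le|\zeta_j-\zeta_{j'}|$ with $\zeta_j=e^{iv_j}-1$. Therefore
\begin{align}
\sum_j\sin v_j\,(X_{j+\epsilon}-X_j)
&=\frac12\sum_{jj'}Q_{jj'}(\sin v_j-\sin v_{j'})Z_{jj'}\nonumber\\
&\le\zeta^\dagger(1-Q)\zeta\le2\sum_j(1-\cos v_j)~.\nonumber
\end{align}
Summing over directions gives Eq.~(\ref{XV}).

Now use Eq.~(\ref{virial}) with $F=X_0$. The constants do not depend on $R$,
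because $X_0$ is a convex combination of sines. Reordering $p$ and $B$ costs
$O(\eta)$. With Eqs.~(\ref{KV}) and (\ref{XV}),
\begin{equation}
\frac1M\sum_{jj'}\langle p_jB_{jj'}p_{j'}\rangle\le
e+\frac{\Gamma\eta}{2}\frac{d\langle{\cal A}\rangle}{d\tau}+C\eta W~.
\end{equation}
In Eq.~(\ref{entropy}) take $\alpha=0$ and $B_j=B_{0j}/T$. By translation
invariance and $B^2\le B$, the left hand side above bounds
$T^2\langle\phi^2\rangle$ up to $O(\eta)$. Also $\lambda\le C/\tau$ and
$\langle\phi^2\rangle\le C/\tau$ for $\tau\ge\eta$. In this range
\begin{equation}
\frac{ds}{d\tau}\ge\frac{\langle\partial_0X_0\rangle}{\tau}
-\frac{\Gamma\eta}{l\tau^2}\frac{d\langle{\cal A}\rangle}{d\tau}
-C-\frac{C\eta W}{\tau^2}~. \label{growth}
\end{equation}

Sites with $Q_{0j}\ne0$ are at most $DR$ bonds from the origin. Summing the
chords $|e^{i\theta}-e^{i\theta'}|$ along a path, and using Eqs.~(\ref{KV})
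and (\ref{early}), we get
$\langle1-\cos(\theta_0-\theta_j)\rangle\le CR^2\tau$. It follows that
$\langle\partial_0X_0\rangle\ge1-R^{-D}-CR^2\tau$ and
$|\langle{\cal A}\rangle|\le CR\tau$. Integration of Eq.~(\ref{growth}) at
fixed $R$ yields
\begin{equation}
s(2\tau)-s(\tau)\ge\ln2-C\left(R^{-D}+R^2\tau+R\eta/\tau\right)~.
\end{equation}
Let $R$ be the integer part of $\min(L,\tau^{-1/4},\sqrt{\tau/\eta})$. The
bracket is then at most $C(1/M+\tau^{1/4}+\sqrt{\eta/\tau})$. Summing over
dyadic intervals from $\tau\approx\eta$ to $1$ gives an entropy gain of at
least $\ln(1/\eta)-C-C(\ln n_0)/M$. Before $\tau\approx\eta$,
Eq.~(\ref{entropy}) with $\phi=0$ shows that $s\ge\ln\eta-C$. This proves
Eq.~(\ref{goal}) in class (b).

In class (c) the total atom number carries a finite share of the entropy and
must be counted too. Let $P=M^{-1/2}\sum_jp_j$, and let $\bar w$ be the site
average of $w_j$. As in the energy balance,
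\begin{equation}
\frac{d\langle P^2\rangle}{d\tau}=
\Big\langle l\bar w-\frac{2\sqrt M}{\eta}(\bar w-1)P+P^2\Big\rangle~.
\end{equation}
Now $x_j\le3M$ for $\tau\le1$, so $W\le C$ and
$w-1=O(\eta|p|+\eta^2)$. With Eq.~(\ref{early}) and $P=0$ initially, we get
$\langle P^2\rangle=l\tau[1+O(\tau+\eta)]$.

For $\eta\le\tau\le1$ take $R=L$. The uniform vector is an eigenvector of $B$
with eigenvalue $1/2$, so $B^2\le B$ improves to
$p\cdot B^2p\le p\cdot Bp-P^2/4$. This adds $1/(2M\tau)$ to
Eq.~(\ref{growth}), up to an integrable error. As $R^{-D}=1/M$, the gain is
at least $(1-1/2M)\ln(1/\eta)-C$. For $\eta^2\le\tau\le\eta$ take
$B_j=1/(Ml\tau)$ in Eq.~(\ref{entropy}). Then
$ds/d\tau\ge1/(2M\tau)-C(1+\eta\tau^{-3/2})$, and the gain is at least
$\ln(1/\eta)/2M-C$. Earlier times cost at most a constant. The gains add up
to $\ln(1/\eta)-C$, and the theorem is proved.


{\bf Double well.---} On a finite lattice the XY model has a single Gibbs
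state $\nu_{XY}\propto e^{-V/y}$. The elliptic equation
\begin{equation}
\sum_j\left(\partial_j-\partial_jV/y\right)\partial_ju=
|\sigma|^2-\nu_{XY}(|\sigma|^2)
\end{equation}
has a smooth solution $u$. Approximating the $\partial_ju$ by polynomials, we
bound $|\nu_I(|\sigma|^2)-\nu_{XY}(|\sigma|^2)|$ by finitely many
$|\Delta_F(\nu_I)|$ plus an arbitrarily small constant. The $O(\eta)$ term in
Eq.~(\ref{d}) matters only during a bounded final range of $\tau$. Thus for
every $\varepsilon>0$ the window average of $d$ is within $\varepsilon$ of
\begin{equation}
d_{\rm stat.}=1-\nu_{XY}(|\sigma|^2)~, \label{dstat}
\end{equation}
except in windows whose total length is bounded independently of $n_0$,
$\gamma$ and $\tau_f$. By comparison, the ground state has $d=O(\eta)$.

For two wells $|\sigma|^2=[1+\cos(\theta_1-\theta_2)]/2$, and
\begin{equation}
d_{\rm stat.}=\frac12\left[1-\frac{I_1(\kappa)}{I_0(\kappa)}\right]
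=\frac{y}{8\Omega}+\frac{y^2}{64\Omega^2}+O(\Omega^{-3})~. \label{dw}
\end{equation}
The ratio of modified Bessel functions is the known coherence of a thermal
junction \cite{PS}, but here its argument is fixed by the losses. The leading
term reproduces both $1/(8\Omega)$ and $3/(40\Omega)$ of Ref.~\cite{DS}.
Those expressions diverge as $\Omega\to0$, while Eq.~(\ref{dw}) tends to
$1/2$. At $\Omega=0.5$ the exact values are $27.7\%$ for $l=1$ and $18.3\%$
for $l=3$, instead of $25\%$ and $15\%$.


{\bf Large lattices.---} Let $\sigma_\kappa$ be the spontaneous
magnetization of the infinite XY model, i.e., the largest
$|\nu(e^{i\theta_0})|$ among its translation invariant Gibbs states. For every
$\varepsilon>0$, all sufficiently large $L$, and initial states (a) or (b),
the window average of the depletion obeys
\begin{equation}
d\ge1-\sigma_\kappa^2-\varepsilon~. \label{dinf}
\end{equation}
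The exceptional windows have a total length bounded independently of $L$,
$n_0$, $\gamma$ and $\tau_f$. In particular, $L$ may go to infinity first.

To derive this from Eq.~(\ref{main}), it is enough to show that smallness of
finitely many $\Delta_F(\nu)$ forces
$\nu(|\sigma|^2)\le\sigma_\kappa^2+\varepsilon/2$ at large $L$. Suppose it
does not. Then there are translation invariant distributions with
$L\to\infty$ that violate this bound, while every $\Delta_F\to0$. A
subsequence converges locally to a translation invariant Gibbs state. By
convexity, the mean square magnetization of any fixed cube is at least
$\nu(|\sigma|^2)$. In the limit state it is therefore at least
$\sigma_\kappa^2+\varepsilon/2$ for every cube. But the ergodic components of
that state are Gibbs states \cite{Georgii}, so for large cubes this quantity
tends to a limit not larger than $\sigma_\kappa^2$. This is a contradiction.

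The same compactness argument applies to any local observable of the phases.
A long chain has a unique Gibbs state, so its stationary correlations are
\begin{equation}
\langle\hat a_j^\dagger\hat a_{j+r}\rangle/n=
\left[I_1(\kappa)/I_0(\kappa)\right]^{|r|}~.
\end{equation}
For $D\le2$ we have $\sigma_\kappa=0$ at all $\kappa$ \cite{DoS}, and the
depletion is complete.

For $D=3$ the magnetization vanishes below a critical coupling $\kappa_c$. It
is proved that $\kappa_c\ge1/3$ \cite{Simon}, and published Monte Carlo work
gives $\kappa_c\approx0.4542$ \cite{MC}. By Eq.~(\ref{dinf}), losses destroy
the condensate whenever
\begin{equation}
\frac1\Omega>\frac{2(2l-1)}{l\,\kappa_c}~. \label{threshold}
\end{equation}
This threshold depends neither on the filling nor on the loss rate.

At weaker interaction the condensate survives. The infrared bound \cite{FSS}
gives $\nu_{XY}(|\sigma|^2)\ge1-0.5055/\kappa$ for large even $L$. Equation
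(\ref{dstat}) then yields $d_{\rm stat.}\le0.253\,y/\Omega$. In this
statement the limit of large filling is taken before that of large $L$. The
thresholds are collected in Table~\ref{tab}.

\begin{table}
\caption{\label{tab} Ratio $1/\Omega$ of interaction to tunneling that
decides the fate of a lossy condensate on a cubic lattice. The first and last
rows are rigorous. The middle row is Eq.~(\ref{threshold}) with the
$\kappa_c$ of Ref.~\cite{MC}.}
\begin{ruledtabular}
\begin{tabular}{llll}
 & 1-body & 2-body & 3-body\\
\hline
survives below & 3.95 & 5.93 & 6.59\\
threshold & 4.40 & 6.61 & 7.34\\
destroyed above & 6 & 9 & 10\\
\end{tabular}
\end{ruledtabular}
\end{table}


{\bf Conclusion.---} In a highly filled lattice, the temperature $yn$ that
the linear theory assigns to phonons holds for the full nonlinear dynamics of
the phases. It falls in step with the phase stiffness, so their ratio stays
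fixed and is set by $\Omega$ and $l$ alone. The resulting depletion is known
exactly, and in 3D it ranges from arbitrarily small values to $100\%$. The
theorem bounds the total duration of transients, but does not give a sharp
relaxation time. It also does not cover a continuous gas, where the linear
theory gives short-wavelength modes a temperature different from that of the
phonons \cite{Grisins,BD}.


\end{document}
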